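\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Large Deviation Principle for\\ Small Noise Diffusions with Fast State Dependent Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Budhiraja, Dupuis and Ganguly proved a large deviation principle for a possibly degenerate small noise diffusion that is fully coupled to a fast finite state jump process. We give a short, self-contained proof of their theorem, with the same rate function. The argument uses only standard stochastic calculus and needs neither variational representations nor viscosity solutions. The upper bound comes from one family of exponential supermartingales. For the lower bound we change the measure so that the jump rates no longer depend on the diffusion. What remains is a law of large numbers for a Markov chain and an application of Gronwall's inequality. The same proof gives the joint large deviation principle for the diffusion and the occupation density of the jump process, and it allows continuous jump rates in place of Lipschitz ones.

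\medskip
\noindent\textbf{AMS 2020 subject classifications:} 60F10, 60H10, 60J27.

\medskip
\noindent\textbf{Keywords:} Large deviations, switching diffusions, averaging, degenerate noise, exponential martingales, Donsker--Varadhan functional.
\end{abstract}

\section{Introduction}

This paper concerns a diffusion with small noise,
\[
dX^\eps(t)=b(X^\eps(t),Y^\eps(t))\,dt+\sqrt\eps\,a(X^\eps(t),Y^\eps(t))\,dW(t),
\]
whose coefficients are switched by a finite state process $Y^\eps$ that jumps from $i$ to $j$ at rate $\eps^{-1}q_{ij}(X^\eps(t))$. Each component thus drives the other. As $\eps\to0$, the diffusion follows the differential equation obtained by averaging $b$ over the equilibrium of the jumps. Any other path must be produced by atypical noise, atypical switching, or both, and the two mechanisms have costs of the same exponential order. Budhiraja, Dupuis and Ganguly \cite{BDG} proved the corresponding large deviation principle (LDP) with no non-degeneracy condition on $a$. Our purpose is to give a simple proof of their theorem.

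Several cases were known before \cite{BDG}. For $a=0$, the fully coupled problem was treated by Kifer \cite{Kif} and by Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGR}. Huang, Mandjes and Spreij \cite{HMS} treated a scalar diffusion switched by an independent Markov chain. They work with the diffusion and the occupation measure of the chain jointly, by means of stochastic exponentials. This approach was introduced for pairs of diffusions by Liptser \cite{Lip}. It was extended to fully coupled diffusions by Puhalskii \cite{Puh}, and more recently to mean field jump processes by Yasodharan and Sundaresan \cite{YS}.

We know of two routes to the LDP for the model above. The proof in \cite{BDG} starts from a variational representation for functionals of Brownian motions and Poisson random measures. It then analyzes occupation measures of the controls on an intermediate time scale. The second route is the general theory of Kraaij and Schlottke \cite{KS1}, who point out that it applies to small noise diffusions coupled to fast jumps. It rests on the semigroup method of Feng and Kurtz \cite{FK} and on a comparison principle for viscosity solutions proved in \cite{KS2}. See \cite{HKX1,HKX2} for related models treated in this way.

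The hard part is the lower bound. Suppose that the jump rates are multiplied by prescribed factors. The equilibrium of the modified jumps still depends on the slow path, so the limiting path and the limiting occupation density solve a coupled system, which must be shown to have only one solution. In \cite[Proposition 4.1]{BDG} this is arranged by several successive modifications of the controls. We avoid the question by means of two observations.

First, the minimization over the jump controls can be done at the outset. It is a finite dimensional problem whose value is the Donsker--Varadhan functional, and both the value and the minimizer are continuous. Consequently the jump controls never have to be truncated or adjusted to fit a perturbed path.

Second, one can prescribe the new rates rather than the factors. We multiply the rate from $i$ to $j$ by $\beta_{ij}(t)/q_{ij}(X^\eps(t))$, where $\beta$ is deterministic. Under the new measure the jump rates do not involve $X^\eps$. We can therefore find the limit of the occupation density first, and then deduce the limit of $X^\eps$ from Gronwall's inequality. The dependence of $q$ on $X^\eps$ survives only in the cost of the change of measure, which is a bounded continuous functional. The controls need no regularity in time, and $a$ is never inverted.

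The tools are classical, and our contribution is the way they are combined. The upper bound is the standard exponential martingale argument, as in \cite{Lip,HMS}, and moments of order $1/\eps$ are also used for exponential tightness in \cite{HMS}. The duality in Lemma \ref{lem:flow} is known \cite{BFG}. Shifting the Brownian motion and applying Gronwall's inequality is the usual way to treat degenerate noise \cite{Aze}. From \cite{BDG} we take the idea of making the occupation density positive while letting the path move. A division by $q_{ij}$ also occurs in the proof of \cite[Proposition 4.1]{BDG}, along a deterministic path rather than along $X^\eps$. No result of these papers is assumed below.

Section \ref{sec:main} states the theorem, rewrites the rate function and shows that its level sets are compact. Section \ref{sec:upper} contains the upper bound. Section \ref{sec:near} reduces the lower bound to positive occupation densities, and Section \ref{sec:lower} completes the proof.

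\emph{Notation:} We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_\infty$ for the supremum norm, and a prime for the transpose. The probability vectors on a finite set $\LL$ form the set $\mathcal P(\LL)$. A step function on $[0,T]$ is a function that is constant on each interval $(t_{n-1},t_n]$ of a finite partition. The letter $\kappa$ denotes a finite constant that does not depend on $\eps$ and may change from line to line. We set $\inf\emptyset=\infty$ and $0\cdot\infty=0$.

\section{Preliminaries and Main Result}\label{sec:main}

Let $\LL=\{1,\dots,|\LL|\}$. For $i\in\LL$ we are given coefficients $b_i=b(\cdot,i):\RR^d\to\RR^d$ and $a_i=a(\cdot,i):\RR^d\to\RR^{d\times m}$, a jump intensity $c_i:\RR^d\to[0,\infty)$, and transition probabilities $r_{ij}(x)$ with $r_{ii}(x)=0$. Put
\[
q_{ij}(x)\doteq c_i(x)r_{ij}(x),\qquad \TT\doteq\{(i,j):r_{ij}(x)>0\text{ for some }x\}.
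\]
The following is in force throughout.

\begin{assumption}\label{ass}\mbox{}
\begin{enumerate}
\item The functions $a_i$ and $b_i$ are Lipschitz continuous.
\item The functions $c_i$ are bounded and the functions $q_{ij}$ are continuous.
\item The directed graph $(\LL,\TT)$ is strongly connected, and $\inf_xq_{ij}(x)>0$ for $(i,j)\in\TT$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite{BDG} imply Assumption \ref{ass}. There $a,b,c,r$ are all Lipschitz, $c$ is bounded above and away from zero, $r_{ij}$ is bounded away from zero for $(i,j)\in\TT$, and the matrices $r(x)$ are uniformly irreducible.

Let $\zeta\doteq1+\sup_{i,x}c_i(x)$ and $E_{ij}(x)\doteq[0,q_{ij}(x)]\subset[0,\zeta]$. On a filtered probability space satisfying the usual conditions, take an $m$-dimensional Brownian motion $W$ and Poisson random measures $N^\eps_{ij}$, $(i,j)\in\TT$, on $[0,\zeta]\times[0,T]$ with intensity $\eps^{-1}dz\,ds$, all independent. Fix $(x_0,y_0)\in\RR^d\times\LL$. The process $(X^\eps,Y^\eps)$ is defined by
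\begin{equation}\label{eq:sde}
\begin{aligned}
X^\eps(t)&=x_0+\int_0^tb(X^\eps(s),Y^\eps(s))\,ds+\sqrt\eps\int_0^ta(X^\eps(s),Y^\eps(s))\,dW(s),\\
Y^\eps(t)&=y_0+\sum_{(i,j)\in\TT}(j-i)\,n_{ij}(t),\\
n_{ij}(t)&=\int_{[0,\zeta]\times[0,t]}1_{\{Y^\eps(s-)=i\}}1_{E_{ij}(X^\eps(s))}(z)\,N^\eps_{ij}(dz\times ds).
\end{aligned}
\end{equation}
There is a unique solution, since between the finitely many Poisson points one solves an It\^o equation with Lipschitz coefficients. Define the \emph{occupation density} $\pi^\eps_i(s)\doteq1_{\{Y^\eps(s)=i\}}$. The process $n_{ij}$ counts the jumps from $i$ to $j$ and has compensator $\eps^{-1}\int_0^t\pi_i^\eps q_{ij}(X^\eps)\,ds$. No two of these processes jump together. Quantities indexed by $\TT$ are taken to be zero for $(i,j)\notin\TT$.

Let $\cK$ be the set of measurable maps $\pi:[0,T]\to\mathcal P(\LL)$, identified when equal a.e. We give it the weak$^*$ topology of $L^\infty$, in which it is compact and metrizable. The pair $(X^\eps,\pi^\eps)$ takes values in
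\[
\XX\doteq\{\xi\in C([0,T]:\RR^d):\xi(0)=x_0\}\times\cK .
\]
Suppose that $h(s,x)$ is measurable in $s$ and continuous in $x$, and that $\int_0^T\sup_{\|x\|\le M}|h(s,x)|\,ds<\infty$ for every $M$. Then
\begin{equation}\label{eq:cont}
(\xi,\pi)\mapsto\int_0^Th(s,\xi(s))\,\pi_i(s)\,ds\quad\text{is continuous on }\XX.
\end{equation}
Indeed, if $(\xi^n,\pi^n)\to(\xi,\pi)$, then $h(\cdot,\xi^n)\to h(\cdot,\xi)$ in $L^1$, while $\pi_i^n$ is bounded and converges weak$^*$.

\subsection{Rate Function}

A \emph{flow} is a vector $k\in[0,\infty)^\TT$. It is \emph{balanced} if $\sum_ik_{ij}=\sum_ik_{ji}$ for every $j$, or equivalently if $\sum_{i,j}k_{ij}(g_j-g_i)=0$ for every $g\in\RR^\LL$. For $\pi\in\cK$ and measurable $u_i:[0,T]\to\RR^m$, $i\in\LL$, put
\[
\|u\|_\pi^2\doteq\sum_i\int_0^T\|u_i(s)\|^2\pi_i(s)\,ds .
\]
For $\xi\in C([0,T]:\RR^d)$, let $\cA(\xi)$ consist of the triples $(u,\varphi,\pi)$, with $\|u\|_\pi<\infty$ and $\varphi_{ij}:[0,T]\times[0,\zeta]\to[0,\infty)$ measurable, such that
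\begin{equation}\label{eq:state}
\xi(t)=x_0+\sum_i\int_0^t\big[b_i(\xi(s))+a_i(\xi(s))u_i(s)\big]\pi_i(s)\,ds,\qquad t\in[0,T],
\end{equation}
and
\begin{equation}\label{eq:bal}
k_{ij}(s)\doteq\pi_i(s)\int_{E_{ij}(\xi(s))}\varphi_{ij}(s,z)\,dz\quad\text{is a balanced flow for a.e. }s.
\end{equation}
Condition \eqref{eq:bal} is the invariance condition of \cite{BDG}: it says that $\pi(s)$ is stationary for the jump rates $\int_{E_{ij}(\xi(s))}\varphi_{ij}(s,z)\,dz$. With $\ell(x)\doteq x\log x-x+1$, define
\begin{align}
J(\xi,\pi)&\doteq\inf_{(u,\varphi):\,(u,\varphi,\pi)\in\cA(\xi)}\bigg\{\frac12\|u\|_\pi^2+\sum_{(i,j)\in\TT}\int_0^T\!\!\int_0^\zeta\ell(\varphi_{ij}(s,z))\,\pi_i(s)\,dz\,ds\bigg\},\label{eq:J}\\
I(\xi)&\doteq\inf_{\pi\in\cK}J(\xi,\pi).\label{eq:I}
\end{align}
Thus $I$ is the function defined in \cite{BDG}. By a rate function we mean a $[0,\infty]$-valued function with compact sublevel sets. Part (b) of the next result is the main theorem of \cite{BDG}.

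\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item[(a)] $J$ is a rate function on $\XX$, and for every bounded continuous $F:\XX\to\RR$,
\[
\lim_{\eps\to0}-\eps\log\EE\, e^{-F(X^\eps,\pi^\eps)/\eps}=V_F\doteq\inf_{\XX}\,(F+J).
\]
\item[(b)] $I$ is a rate function on $C([0,T]:\RR^d)$, and for every bounded continuous $F$ on this space,
\[
\lim_{\eps\to0}-\eps\log\EE\, e^{-F(X^\eps)/\eps}=\inf_{\xi\in C([0,T]:\RR^d)}\{F(\xi)+I(\xi)\}.
\]
\end{enumerate}
\end{theorem}

Compactness of the level sets is Proposition \ref{prop:level}. The limit in (a) follows from Theorems \ref{thm:upper} and \ref{thm:lower}. The limit in (b) is the case in which $F$ does not depend on $\pi$, since $I(\xi)=\infty$ when $\xi(0)\ne x_0$.

\begin{remark}
The map $\pi\mapsto\int_0^\cdot\pi(s)\,ds$ is a continuous injection of $\cK$ into $C([0,T]:\RR^\LL)$. Hence (a) also gives the joint LDP for $X^\eps$ and the occupation times of $Y^\eps$, which is stated in a remark in \cite{BDG}.
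\end{remark}

\subsection{Two Equivalent Representations for the Rate Function}

We begin with the finite dimensional problem behind the minimization over $\varphi$. For flows $k$ and $w$, let
\begin{align}
R(k,w)&\doteq\sup_{\theta\in\RR^\TT}\sum_{(i,j)\in\TT}\big[k_{ij}\theta_{ij}+w_{ij}(1-e^{\theta_{ij}})\big]=\sum_{(i,j)\in\TT}w_{ij}\,\ell(k_{ij}/w_{ij}),\label{eq:R}\\
D(w)&\doteq\sup_{g\in\RR^\LL}\sum_{(i,j)\in\TT}w_{ij}(1-e^{g_j-g_i}).\label{eq:D}
\end{align}
In the last sum of \eqref{eq:R}, a term with $w_{ij}=0$ is $0$ if $k_{ij}=0$ and $\infty$ otherwise. As a supremum of linear functions, $R$ is jointly lower semicontinuous. The function $D$ is the Donsker--Varadhan functional \cite{DV}, and $0\le D(w)\le\sum w_{ij}$. We call a flow positive if all its entries are positive.

\begin{lemma}\label{lem:flow}
The function $D$ is continuous. Every balanced flow $k$ satisfies $R(k,w)\ge D(w)$, and equality holds for exactly one balanced flow $k^*(w)$. The map $k^*$ is continuous, and $k^*(w)$ is positive when $w$ is positive.
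\end{lemma}

\begin{proof}
Write $D(w)=\sum w_{ij}-G(w)$, where $G(w)\doteq\inf_g\sum w_{ij}e^{g_j-g_i}$. As an infimum of linear functions, $G$ is upper semicontinuous. If $w^n\to w$ and $t\in(0,1)$, then for large $n$ we have $w^n\ge tw$ entrywise, and so $G(w^n)\ge tG(w)$. Hence $G$ and $D$ are continuous.

For balanced $k$, the choice $\theta_{ij}=g_j-g_i$ in \eqref{eq:R} gives $R(k,w)\ge D(w)$. Call $k$ \emph{optimal for $w$} if it is balanced and equality holds. Since $\ell$ is strictly convex, there is at most one such flow.

Let $w$ be positive and normalize $g_1=0$. An upper bound on $\sum w_{ij}e^{g_j-g_i}$ bounds $g_j-g_i$ from above on every edge. Following paths from $1$ to $i$ and from $i$ to $1$, we see that it bounds every $|g_i|$. So the infimum $G(w)$ is attained at some $g$. The vanishing of the gradient at $g$ says that the positive flow $k_{ij}=w_{ij}e^{g_j-g_i}$ is balanced. This flow is optimal, because
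\[
R(k,w)=\sum k_{ij}(g_j-g_i)-\sum k_{ij}+\sum w_{ij}=0-G(w)+\sum w_{ij}=D(w).
\]

Finally, let $w^n\to w$ and let $k^n$ be optimal for $w^n$. Taking $\theta_{ij}=1$ in \eqref{eq:R} shows that $\{k^n\}$ is bounded. Each limit point $k$ is balanced and satisfies $R(k,w)\le\lim D(w^n)=D(w)$, so it is optimal for $w$. With positive $w^n$, this gives the existence of $k^*(w)$ for every $w$. With arbitrary $w^n$, it then gives the continuity of $k^*$.
\end{proof}

For $(\xi,\pi)\in\XX$ put
\[
w_{ij}(s)\doteq\pi_i(s)q_{ij}(\xi(s)),\qquad \cD(\xi,\pi)\doteq\int_0^TD(w(s))\,ds .
\]
For step functions $p:[0,T]\to\RR^d$ and $g:[0,T]\to\RR^\LL$, let
\[
\Lambda_{p,g}(\xi,\pi)\doteq\int_0^Tp\cdot d\xi-\sum_i\int_0^T\Big[p\cdot b_i(\xi)+\frac12\|a_i(\xi)'p\|^2\Big]\pi_i\,ds+\sum_{(i,j)\in\TT}\int_0^Tw_{ij}\,(1-e^{g_j-g_i})\,ds .
\]
The first integral is a finite linear combination of increments of $\xi$. By \eqref{eq:cont}, $\Lambda_{p,g}$ is continuous on $\XX$.

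\begin{proposition}\label{prop:rep}
For every $(\xi,\pi)\in\XX$,
\begin{equation}\label{eq:rep}
J(\xi,\pi)=\inf\Big\{\frac12\|u\|_\pi^2:\eqref{eq:state}\text{ holds}\Big\}+\cD(\xi,\pi)=\sup_{p,g}\Lambda_{p,g}(\xi,\pi).
\end{equation}
\end{proposition}

\begin{proof}
With $(\xi,\pi)$ fixed, the minimizations over $u$ and $\varphi$ in \eqref{eq:J} are separate. If $\varphi$ satisfies \eqref{eq:bal}, then Jensen's inequality on $E_{ij}(\xi(s))$ and Lemma \ref{lem:flow} give, for a.e.\ $s$,
\[
\sum_{(i,j)\in\TT}\pi_i(s)\int_0^\zeta\ell(\varphi_{ij}(s,z))\,dz\ge R(k(s),w(s))\ge D(w(s)).
\]
Now set $\varphi_{ij}(s,z)=k^*_{ij}(w(s))/w_{ij}(s)$ if $z\in E_{ij}(\xi(s))$ and $w_{ij}(s)>0$, and $\varphi_{ij}(s,z)=1$ otherwise. Since $k^*_{ij}(w)=0$ whenever $w_{ij}=0$, this choice has $k(s)=k^*(w(s))$, and both inequalities become equalities. This proves the first identity.

For the second, note that $\Lambda_{p,g}=\Lambda_{p,0}+\Lambda_{0,g}$, so the two suprema can be computed separately. Let $\langle\cdot,\cdot\rangle_\pi$ be the inner product of the Hilbert space with norm $\|\cdot\|_\pi$. We have $\Lambda_{p,0}=\Theta(p)-\frac12\|Sp\|_\pi^2$, where
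\[
\Theta(p)\doteq\int_0^Tp\cdot d\xi-\sum_i\int_0^Tp\cdot b_i(\xi)\,\pi_i\,ds,\qquad (Sp)_i\doteq a_i(\xi)'p .
\]
Equation \eqref{eq:state} holds if and only if $\Theta(p)=\langle u,Sp\rangle_\pi$ for all step functions $p$. In that case $\Lambda_{p,0}\le\frac12\|u\|_\pi^2$. Conversely, suppose that $M\doteq\sup_p\Lambda_{p,0}$ is finite. Replacing $p$ by $tp$ and optimizing over $t\in\RR$ gives $|\Theta(p)|\le\sqrt{2M}\,\|Sp\|_\pi$. So $Sp\mapsto\Theta(p)$ is a well defined bounded linear functional on the range of $S$. The Riesz representation theorem provides a $u$ that satisfies \eqref{eq:state} and has $\frac12\|u\|^2_\pi\le M$. Hence $\sup_p\Lambda_{p,0}$ equals the infimum in \eqref{eq:rep}.

Clearly $\Lambda_{0,g}\le\cD$. Take a dense sequence in $\RR^\LL$ that starts with $0$. Among its first $n$ terms, let $g^n(s)$ be the earliest that maximizes the sum in \eqref{eq:D} for $w=w(s)$. Then $g^n$ is bounded and measurable, and $\Lambda_{0,g^n}\uparrow\cD$ by monotone convergence. Each $g^n$ is an a.e.\ limit of uniformly bounded step functions. By bounded convergence, the supremum of $\Lambda_{0,g}$ over step functions is therefore $\cD$.
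\end{proof}

\subsection{Compactness of the Level Sets}

Let $\pi\in\cK$, $v=(v_i)\in L^2([0,T]:\RR^m)^\LL$ and $f\in C([0,T]:\RR^d)$. In the equation
\[
\xi(t)=x_0+f(t)+\sum_i\int_0^t\big[b_i(\xi(s))\pi_i(s)+a_i(\xi(s))v_i(s)\big]ds,\qquad t\in[0,T],
\]
the integrand is Lipschitz in $\xi(s)$ with the integrable constant $\kappa(1+\|v(s)\|)$. So there is a unique continuous solution, which we denote by $\Gamma(\pi,v,f)$. Write $\pi u\doteq(\pi_iu_i)_{i\in\LL}$. Then $\|\pi u\|_{L^2}\le\|u\|_\pi$, and \eqref{eq:state} reads $\xi=\Gamma(\pi,\pi u,0)$. The following lemma is used here and again in Sections \ref{sec:near} and \ref{sec:lower}.

\begin{lemma}\label{lem:ode}
If $\pi^n\to\pi$ in $\cK$, $v^n\to v$ weakly in $L^2$, and $\|f^n\|_\infty\to0$, then $\Gamma(\pi^n,v^n,f^n)\to\Gamma(\pi,v,0)$ uniformly.
\end{lemma}

\begin{proof}
Call these paths $\xi^n$ and $\xi$. The sequence $\{v^n\}$ is bounded in $L^2$, so the functions
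\[
\rho^n(t)\doteq\sum_i\int_0^t\big[b_i(\xi)(\pi^n_i-\pi_i)+a_i(\xi)(v^n_i-v_i)\big]ds
\]
are equicontinuous. They tend to zero pointwise, and hence uniformly. By Gronwall's inequality,
\[
\|\xi^n-\xi\|_\infty\le\big(\|f^n\|_\infty+\|\rho^n\|_\infty\big)\exp\Big(\kappa\int_0^T(1+\|v^n(s)\|)\,ds\Big)\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:level}
The functions $J$ and $I$ have compact sublevel sets.
\end{proposition}

\begin{proof}
By \eqref{eq:rep}, $J$ is a supremum of continuous functions, so $\{J\le M\}$ is closed. If $J(\xi^n,\pi^n)\le M$, then $\xi^n=\Gamma(\pi^n,v^n,0)$ for some $v^n$ with $\|v^n\|_{L^2}^2\le2M+1$. Along a subsequence, $\pi^n$ converges in $\cK$ and $v^n$ converges weakly. By Lemma \ref{lem:ode}, $\xi^n$ converges along the same subsequence. Thus $\{J\le M\}$ is compact. Since $\cK$ is compact and $J$ is lower semicontinuous, the infimum in \eqref{eq:I} is attained. So $\{I\le M\}$ is the projection of $\{J\le M\}$, and it is compact too.
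\end{proof}

\section{The Upper Bound}\label{sec:upper}

Both bounds use the same stochastic exponential. Let $\psi$ be a predictable $\RR^m$-valued process with $\int_0^T\|\psi\|^2ds<\infty$ a.s., and let $\theta_{ij}$, $(i,j)\in\TT$, be bounded predictable processes. Define $Z$ by
\begin{equation}\label{eq:Z}
\begin{aligned}
\eps\log Z(t)={}&\sqrt\eps\int_0^t\psi\cdot dW-\frac12\int_0^t\|\psi\|^2ds\\
&+\sum_{(i,j)\in\TT}\Big[\eps\int_0^t\theta_{ij}\,dn_{ij}+\int_0^t(1-e^{\theta_{ij}})\,\pi^\eps_iq_{ij}(X^\eps)\,ds\Big].
\end{aligned}
\end{equation}
By It\^o's formula, $dZ(t)=Z(t-)\,dU(t)$, where $U$ is the local martingale
\begin{equation}\label{eq:U}
U(t)\doteq\frac1{\sqrt\eps}\int_0^t\psi\cdot dW+\sum_{(i,j)\in\TT}\int_0^t(e^{\theta_{ij}}-1)\big(dn_{ij}-\eps^{-1}\pi^\eps_iq_{ij}(X^\eps)\,ds\big).
\end{equation}
Hence $Z$ is a positive local martingale, and $\EE Z(T)\le1$.

\begin{lemma}\label{lem:exp}
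For all step functions $p$ and $g$, $\ \sup_{\eps>0}\EE\, e^{\Lambda_{p,g}(X^\eps,\pi^\eps)/\eps}<\infty$.
\end{lemma}

\begin{proof}
Take $\psi(s)=a(X^\eps(s),Y^\eps(s-))'p(s)$ and $\theta_{ij}=g_j-g_i$. By \eqref{eq:sde} and \eqref{eq:Z},
\[
\eps^{-1}\Lambda_{p,g}(X^\eps,\pi^\eps)=\log Z(T)-\sum_{(i,j)\in\TT}\int_0^T(g_j-g_i)\,dn_{ij}.
\]
On an interval $(s,t]$ where $g$ is constant, the last sum telescopes to $g_{Y^\eps(t)}-g_{Y^\eps(s)}$. If $g$ has $N$ steps, the expectation is therefore at most $e^{2N\|g\|_\infty}$.
\end{proof}

\begin{lemma}\label{lem:tight}
For every $M<\infty$ there is a compact set $K\subset\XX$ such that $\PP((X^\eps,\pi^\eps)\notin K)\le e^{-M/\eps}$ for all $\eps\le1/8$.
\end{lemma}

\begin{proof}
Let $\lambda\doteq1/\eps\ge8$ and write $|\cdot|_\lambda$ for the norm of $L^\lambda(\PP)$. We use the standard inequality (see \cite{Zak})
\[
\Big|\int_s^t\sigma\,dW\Big|_\lambda^2\le(\lambda-1)\int_s^t|\sigma(\tau)|_\lambda^2\,d\tau .
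\]
To obtain it, localize and put $y(t)=\EE\|\int_s^t\sigma\,dW\|^\lambda$. It\^o's formula and H\"older's inequality give $\dot y\le\frac12\lambda(\lambda-1)y^{1-2/\lambda}|\sigma|_\lambda^2$, which integrates to the stated bound.

Since $\eps(\lambda-1)\le1$ and $a,b$ grow at most linearly,
\[
|X^\eps(t)-X^\eps(s)|_\lambda^2\le\kappa\int_s^t\big(1+|X^\eps(\tau)|^2_\lambda\big)\,d\tau .
\]
The same bound holds for the process stopped on leaving a ball. Taking $s=0$ and applying Gronwall's inequality and Fatou's lemma, we get $\sup_t|X^\eps(t)|_\lambda\le\kappa$. Hence $|X^\eps(t)-X^\eps(s)|_\lambda\le\kappa|t-s|^{1/2}$.

We finish with Kolmogorov's chaining argument. Let $\Delta_n$ be the largest norm of the $2^n$ increments of $X^\eps$ over the dyadic intervals of length $2^{-n}T$. Bounding $\Delta_n^\lambda$ by a sum gives $|\Delta_n|_\lambda\le\kappa2^{n/\lambda-n/2}\le\kappa2^{-3n/8}$. If $|t-s|\le2^{-N}T$, then $\|X^\eps(t)-X^\eps(s)\|\le2\sum_{n\ge N}\Delta_n$. So the H\"older seminorm $[\xi]\doteq\sup_{s\ne t}\|\xi(t)-\xi(s)\|/|t-s|^{1/4}$ satisfies
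\[
\big|[X^\eps]\big|_\lambda\le\kappa\sum_{n\ge0}2^{n/4}|\Delta_n|_\lambda\le\kappa_0 ,
\]
where $\kappa_0\in(0,\infty)$ does not depend on $\eps$. Markov's inequality gives $\PP([X^\eps]>\kappa_0e^M)\le e^{-M/\eps}$. The set $K=\{(\xi,\pi)\in\XX:[\xi]\le\kappa_0e^M\}$ is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{theorem}\label{thm:upper}
For every bounded continuous $F:\XX\to\RR$,
\[
\limsup_{\eps\to0}\eps\log\EE\, e^{-F(X^\eps,\pi^\eps)/\eps}\le-V_F .
\]
\end{theorem}

\begin{proof}
Fix $\alpha<V_F$, and take $K$ from Lemma \ref{lem:tight} with $M=\|F\|_\infty+|\alpha|$. By \eqref{eq:rep}, the open sets $\{F+\Lambda_{p,g}>\alpha\}$ cover $\XX$. Finitely many of them, given by $(p^n,g^n)$ for $n\le N$, cover $K$. Therefore
\[
\EE\, e^{-F(X^\eps,\pi^\eps)/\eps}\le e^{-\alpha/\eps}\sum_{n\le N}\EE\, e^{\Lambda_{p^n,g^n}(X^\eps,\pi^\eps)/\eps}+e^{(\|F\|_\infty-M)/\eps}\le\kappa e^{-\alpha/\eps},
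\]
by Lemma \ref{lem:exp}. Let $\eps\to0$ and then $\alpha\uparrow V_F$.
\end{proof}

\section{Near Optimal Paths with a Positive Occupation Density}\label{sec:near}

The change of measure in Section \ref{sec:lower} involves a division by $\pi_i$. We show here that $\pi_i$ may be assumed to be bounded below. Since $\varphi$ has been eliminated in \eqref{eq:rep}, only $u$ has to be adjusted.

\begin{proposition}\label{prop:near}
Let $F:\XX\to\RR$ be bounded and continuous, and let $\gamma>0$. There are $\pi\in\cK$ with $\inf_{i,s}\pi_i(s)>0$ and $u\in L^2([0,T]:\RR^m)^\LL$ such that $\xi=\Gamma(\pi,\pi u,0)$ satisfies
\begin{equation}\label{eq:near}
F(\xi,\pi)+\tfrac12\|u\|_\pi^2+\cD(\xi,\pi)<V_F+\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Taking $u=0$ and any $\pi$ shows that $V_F<\infty$. By \eqref{eq:rep}, some $\pi$ and $u$ with $\|u\|_\pi<\infty$ satisfy \eqref{eq:near}. For $\delta\in(0,1)$ put
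\[
\pi_i^\delta\doteq(1-\delta)\pi_i+\frac{\delta}{|\LL|},\qquad u_i^\delta\doteq u_i\sqrt{\pi_i/\pi_i^\delta},\qquad\xi^\delta\doteq\Gamma(\pi^\delta,\pi^\delta u^\delta,0).
\]
Then $\|u^\delta\|_{\pi^\delta}=\|u\|_\pi$, and $u^\delta\in L^2$ because $\pi^\delta_i\ge\delta/|\LL|$. As $\delta\to0$, we have $\pi^\delta\to\pi$ uniformly. Also $\pi_i^\delta u_i^\delta=\sqrt{\pi_i^\delta}\,(\sqrt{\pi_i}\,u_i)\to\pi_iu_i$ in $L^2$, by dominated convergence. Lemma \ref{lem:ode} gives $\xi^\delta\to\xi$, so $F(\xi^\delta,\pi^\delta)\to F(\xi,\pi)$. Since $D$ and the $q_{ij}$ are continuous, bounded convergence gives $\cD(\xi^\delta,\pi^\delta)\to\cD(\xi,\pi)$. Thus $(\xi^\delta,\pi^\delta,u^\delta)$ satisfies \eqref{eq:near} for small $\delta$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

It remains to prove the following.

\begin{theorem}\label{thm:lower}
For every bounded continuous $F:\XX\to\RR$,
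\[
\liminf_{\eps\to0}\eps\log\EE\, e^{-F(X^\eps,\pi^\eps)/\eps}\ge-V_F .
\]
\end{theorem}

We will work under probability measures $\tilde\PP^\eps$ equivalent to $\PP$, with expectations $\tilde\EE^\eps$. In this section, convergence in probability to a point means that the $\tilde\PP^\eps$-probability of lying in any given neighborhood of that point tends to one. We first prove the law of large numbers for the jumps.

\begin{lemma}\label{lem:lln}
Let $\pi\in\cK$, and let $\beta_{ij}:[0,T]\to(0,\infty)$, $(i,j)\in\TT$, be bounded measurable functions such that the flow $(\pi_i(s)\beta_{ij}(s))$ is balanced for a.e.\ $s$. Suppose that the processes
\begin{equation}\label{eq:ntilde}
\tilde n_{ij}(t)\doteq n_{ij}(t)-\eps^{-1}\int_0^t\pi_i^\eps(s)\beta_{ij}(s)\,ds
\end{equation}
are local martingales under $\tilde\PP^\eps$. Then $\pi^\eps\to\pi$ in probability.
\end{lemma}

\begin{proof}
Let $B(s)$ be the generator matrix with off-diagonal entries $\beta_{ij}(s)$. It is irreducible, so for a.e.\ $s$ its only stationary distribution is $\pi(s)$. Regarding $\mu(s)$ as a row vector, define
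\[
\Phi(\mu)\doteq\int_0^T\Big\|\int_0^t\mu(s)B(s)\,ds\Big\|^2dt,\qquad\mu\in\cK .
\]
This function is continuous on the compact space $\cK$ and vanishes only at $\pi$. It is therefore bounded away from zero outside any neighborhood of $\pi$, and it suffices to show that $\tilde\EE^\eps\Phi(\pi^\eps)\to0$.

Counting the jumps into and out of $j$ gives $\pi_j^\eps(t)-\pi^\eps_j(0)=\sum_i(n_{ij}(t)-n_{ji}(t))$. By \eqref{eq:ntilde}, this is the same as
\[
\int_0^t(\pi^\eps(s)B(s))_j\,ds=\eps\big(\pi_j^\eps(t)-\pi_j^\eps(0)\big)-\eps\sum_i\big(\tilde n_{ij}(t)-\tilde n_{ji}(t)\big).
\]
Since $\tilde\EE^\eps\tilde n_{ij}(t)^2=\eps^{-1}\tilde\EE^\eps\int_0^t\pi^\eps_i\beta_{ij}\,ds\le\kappa/\eps$, we get $\tilde\EE^\eps\Phi(\pi^\eps)\le\kappa(\eps^2+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $\gamma>0$ and take $(\xi,\pi,u)$ from Proposition \ref{prop:near}. The flows $w(s)=(\pi_i(s)q_{ij}(\xi(s)))$ stay in a compact subset of $(0,\infty)^\TT$. By Lemma \ref{lem:flow}, the deterministic rates
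\[
\beta_{ij}(s)\doteq k^*_{ij}(w(s))/\pi_i(s),\qquad(i,j)\in\TT,
\]
are measurable, bounded, and bounded away from zero. The flow $(\pi_i(s)\beta_{ij}(s))$ is balanced.

\smallskip
\emph{Step 1: the change of measure.} In \eqref{eq:Z} choose
\[
\psi(s)=u_{Y^\eps(s-)}(s),\qquad\theta_{ij}(s)=\log\frac{\beta_{ij}(s)}{q_{ij}(X^\eps(s))} .
\]
The $\theta_{ij}$ are bounded by Assumption \ref{ass}. By \eqref{eq:U}, $d\langle U\rangle(s)\le\kappa\eps^{-1}(1+\|u(s)\|^2)\,ds$, and this bound is deterministic and integrable. Applying the It\^o isometry and Gronwall's inequality to $dZ=Z(\cdot-)\,dU$, after localization, shows that $Z$ is a square integrable martingale. Define $d\tilde\PP^\eps\doteq Z(T)\,d\PP$.

Girsanov's theorem \cite[Theorem III.3.11]{JS} states that if $M$ is a square integrable $\PP$-martingale, then $M-\langle M,U\rangle$ is a $\tilde\PP^\eps$-local martingale. Applied to $W$, together with L\'evy's characterization, it shows that $\tilde W\doteq W-\eps^{-1/2}\int_0^\cdot\psi\,ds$ is a Brownian motion under $\tilde\PP^\eps$. Applied to the compensated $n_{ij}$, it shows that the intensity of $n_{ij}$ is multiplied by $e^{\theta_{ij}}$, and so becomes $\eps^{-1}\pi_i^\eps\beta_{ij}$. Thus Lemma \ref{lem:lln} applies, and $\pi^\eps\to\pi$ in probability.

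\smallskip
\emph{Step 2: the diffusion.} In terms of $\tilde W$, the first equation in \eqref{eq:sde} reads
\[
X^\eps=\Gamma(\pi^\eps,\pi^\eps u,f^\eps),\qquad f^\eps(t)\doteq\sqrt\eps\int_0^ta(X^\eps(s),Y^\eps(s))\,d\tilde W(s).
\]
Let $\tau\doteq T\wedge\inf\{t:\|f^\eps(t)\|\ge1\}$. Since $\|\pi^\eps u\|_{L^2}\le\|u\|_{L^2}$, Gronwall's inequality bounds $X^\eps$ on $[0,\tau]$ by a deterministic constant $\kappa$. Doob's inequality then gives $\tilde\EE^\eps\sup_{t\le\tau}\|f^\eps(t)\|^2\le\kappa\eps$. Hence $\tilde\PP^\eps(\|f^\eps\|_\infty\ge\delta)\le\kappa\eps/\delta^2$ for $\delta\in(0,1]$.

If $\mu^n\to\pi$ in $\cK$, then $\mu^nu\to\pi u$ weakly in $L^2$. By Lemma \ref{lem:ode}, the map $(\mu,f)\mapsto\Gamma(\mu,\mu u,f)$ is therefore continuous at $(\pi,0)$. Since $(\pi^\eps,f^\eps)\to(\pi,0)$ in probability,
\begin{equation}\label{eq:conv}
(X^\eps,\pi^\eps)\to(\xi,\pi)\quad\text{in probability.}
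\end{equation}

\smallskip
\emph{Step 3: the cost.} Substituting $\tilde W$ and $\tilde n_{ij}$ into \eqref{eq:Z}, and using $\beta\log(\beta/q)-\beta+q=q\,\ell(\beta/q)$, we obtain
\[
\eps\log Z(T)=\sqrt\eps\int_0^T\psi\cdot d\tilde W+\eps\sum_{(i,j)\in\TT}\int_0^T\theta_{ij}\,d\tilde n_{ij}+H(X^\eps,\pi^\eps),
\]
where, for $(\eta,\mu)\in\XX$,
\[
H(\eta,\mu)\doteq\frac12\|u\|_\mu^2+\sum_{(i,j)\in\TT}\int_0^Tq_{ij}(\eta(s))\,\ell\Big(\frac{\beta_{ij}(s)}{q_{ij}(\eta(s))}\Big)\mu_i(s)\,ds .
\]
The stochastic integrals are square integrable and have mean zero under $\tilde\PP^\eps$. Jensen's inequality now gives
\[
-\eps\log\EE\, e^{-F(X^\eps,\pi^\eps)/\eps}=-\eps\log\tilde\EE^\eps e^{-F(X^\eps,\pi^\eps)/\eps-\log Z(T)}\le\tilde\EE^\eps\big[(F+H)(X^\eps,\pi^\eps)\big].
\]
The function $H$ is bounded, and it is continuous by \eqref{eq:cont}. So by \eqref{eq:conv} the right side tends to $F(\xi,\pi)+H(\xi,\pi)$. By the choice of $\beta$ and Lemma \ref{lem:flow},
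\[
H(\xi,\pi)=\frac12\|u\|_\pi^2+\int_0^TR\big(k^*(w(s)),w(s)\big)\,ds=\frac12\|u\|_\pi^2+\cD(\xi,\pi).
\]
By \eqref{eq:near}, the limit is therefore less than $V_F+\gamma$. Since $\gamma>0$ was arbitrary, this proves Theorem \ref{thm:lower}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
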